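\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}\newcommand{\T}{\mathsf T}
\newcommand{\Ot}{\widetilde O}\newcommand{\cC}{\mathcal C}
\newcommand{\va}{\mathbf a}\newcommand{\vb}{\mathbf b}\newcommand{\vc}{\mathbf c}
\newcommand{\ve}{\mathbf e}\newcommand{\vm}{\mathbf m}\newcommand{\vp}{\mathbf p}
\newcommand{\vt}{\mathbf t}\newcommand{\vu}{\mathbf u}\newcommand{\vv}{\mathbf v}
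\newcommand{\vx}{\mathbf x}\newcommand{\vy}{\mathbf y}\newcommand{\vz}{\mathbf z}
\newcommand{\vpi}{\boldsymbol\pi}\newcommand{\vbeta}{\boldsymbol\beta}
\newcommand{\vpsi}{\boldsymbol\psi}\newcommand{\vth}{\boldsymbol\theta}
\newcommand{\vsig}{\boldsymbol\sigma}\newcommand{\vtau}{\boldsymbol\tau}
\newcommand{\vell}{\boldsymbol\ell}
\newcommand{\vzero}{\mathbf 0}\newcommand{\vone}{\mathbf 1}
\newcommand{\fr}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title{A Short Proof of the Almost $N^{2d}$ Bound\\ for Bounded Integer Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the integer program
$\min\{\vc^{\T}\vx:A\vx=\vb,\ \vell\le\vx\le\vu,\ \vx\in\Z^n\}$ with $d$
equations, finite bounds, matrix entries of magnitude at most $N$, and costs of
magnitude at most $c_{\max}$. Chen, Mao, and Zhang recently proved that, for fixed
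$d$ and $\eps>0$, it has a deterministic algorithm with running time
\[
 T_{\rm LP}+O_d(n)+O_{d,\eps}\bigl(N^{2d+\eps}\log^2(c_{\max}+2)\bigr),
\]
where $T_{\rm LP}$ accounts for one linear relaxation. Their proof combines a
constructive inverse theorem for subset sums with a recursion that has four kinds
of subproblems. We give a short proof of the same theorem. An elementary lemma on
dissociated sets, used only in the analysis, replaces the inverse theorem. The
recursion has one reduction step and constant depth.
\end{abstract}

\section*{AI Statement}
The argument and the text were produced by an AI model (Claude). The proofs have
not been checked in a proof assistant.

%======================================================================
\section{Introduction}\label{sec:intro}

This paper concerns the problem
\begin{equation}\label{eq:main}
 \min\{\vc^{\T}\vx:\ A\vx=\vb,\ \vell\le\vx\le\vu,\ \vx\in\Z^n\},
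\end{equation}
where $A\in\Z^{d\times n}$ and the vectors $\vb,\vc,\vell,\vu$ have finite integer
entries. Let $N=\max\{2,\max_{i,j}|A_{ij}|\}$ and $c_{\max}=\max_i|c_i|$. We regard
$d$ as a constant and are interested in the exponent of $N$ in the running time.

\subsection{Previous work}

\paragraph{Without upper bounds.}
Pseudopolynomial algorithms for fixed $d$ begin with Papadimitriou~\cite{Pap81}.
When the variables are only required to be nonnegative, Eisenbrand and
Weismantel~\cite{EW20} made the exponent of $N$ linear in $d$, and Jansen and
Rohwedder~\cite{JR23} brought it to $2d$.

\paragraph{With upper bounds.}
For \eqref{eq:main} the algorithm of~\cite{EW20} has exponent $O(d^2)$. Chen, Mao,
and Zhang obtained a linear exponent, first for feasibility~\cite{CMZa} and then,
with exponent $2d+\eps$, for optimization~\cite{CMZb}. The second paper imports a
structure theorem from the first. That theorem places almost all columns in a
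generalized arithmetic progression of bounded rank, and finds a small reserve of
columns whose subset sums fill a dilate of the progression.

\paragraph{Below the exponent $2d$.}
Zhou~\cite{Zhou26}, for $d=1$, and Chen, Mao, and Zhang~\cite{CMZc}, for every $d$,
have since lowered the exponent by means of subquadratic $(\min,+)$-convolution.
Both works build on the recursion of~\cite{CMZb} and add further machinery to it.
We do not reprove these faster bounds.

\subsection{Our results}

We give a new and much shorter proof of the main theorem of~\cite{CMZb}.

\begin{theorem}[Bounded integer programming]\label{thm:main}
Fix $d$ and $\eps>0$. A deterministic algorithm finds an optimal solution of
\eqref{eq:main}, or determines that there is no solution, in time
\[
 T_{\rm LP}+O_d(n)+O_{d,\eps}\bigl(N^{2d+\eps}\log^2(c_{\max}+2)\bigr).
\]
Columns may repeat, with different costs and bounds. The $d$ rows may also be
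inequalities or two-sided constraints $\vb^-\le A\vx\le\vb^+$.
\end{theorem}

The model is that of~\cite{CMZb}. The term $T_{\rm LP}$ pays for an exact optimal
vertex of the relaxation, or for detecting its infeasibility. The term $O_d(n)$
counts arithmetic operations on numbers comparable in length to the input numbers.
The last term is time on a word RAM whose words have at least
$\log_2(nN(c_{\max}+2))$ bits.

Beyond textbook facts, the proof uses four results: the proximity theorem
of~\cite{EW20}, the flatness theorem, LLL reduction, and linear programming in fixed
dimension. It invokes no result of~\cite{CMZa,CMZb}.

\paragraph{Our approach.}
The simplification comes from three changes.
\begin{enumerate}
\item \emph{Logarithmic rank suffices.} A reserve for a coordinate system of rank
$O(\log N)$ can be picked greedily (Lemma~\ref{lem:reserve}). In this rank the
flatness theorem loses only a polylogarithmic factor, so no inverse theorem is
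needed.
\item \emph{The algorithm builds no additive structure.} The reserve serves only to
show that a useful new constraint exists, and that it arises by rounding a linear
form in the current columns. The algorithm tries all such forms.
\item \emph{The algorithm chooses the cost scale.} In~\cite{CMZb} this scale is
dictated by a decision query. We use the least scale that passes a test. Together
with a padding of the instance, this removes the decision queries, the reductions
to faces and to sublattices, and the resilient cores and ownership argument that
pay for the sublattices.
\end{enumerate}

Several ideas come from~\cite{CMZb} and are reproved here in the form we need. They
are the binary kernel, the symmetric regions of affordable movement, their greedy
packing and their stability under deletions, rounding followed by repair from a
reserve, the addition of a thin integer coordinate, the change of basis to a box,
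and the accounting by lattice points in windows.

\subsection{Further related work}

The affordable regions are a variant of Macbeath regions. Jin and Mao~\cite{JM26}
use Macbeath regions for subset sum, together with the inverse theorem of Conlon,
Fox, and Pham~\cite{CFP23}. For knapsack, near-quadratic time is due to
Bringmann~\cite{Bri24} and Jin~\cite{Jin24}, and Vaughn~\cite{Vau26} gave a simpler
proof. The spanning property of maximal dissociated sets is standard
(see~\cite{LY10}), and Chang's covering argument~\cite{Chang02} also extracts such
sets repeatedly. For a different problem, Fischer, Polak, and Schmidt~\cite{FPS26}
replace Freiman's theorem by a weaker statement that permits polylogarithmic rank.

%======================================================================
\section{Technical overview}\label{sec:overview}

Proximity turns \eqref{eq:main} into a binary problem. A recursive call receives
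items whose columns lie in a box $B$, and solves all targets in a translate of
$HB$, where $H$ is a small power of $N$. If this window has $\mu$ lattice points,
the call may spend about $\mu^2$ time. That is enough to do every search by
enumeration.

\paragraph{Anchors.}
We round LP optima at a grid of targets and call the results anchors. An integer
optimum differs from a nearby anchor by a set of flips, each of nonnegative reduced
cost. For a budget $g$, let $Q_g$ consist of the displacements that fractional
flips of cost at most $g$ can realize with either sign. Suppose that, apart from a
few flips, the optimum costs at most $g$. Then only $O(H)$ flipped columns lie
outside $Q_g/H$, so a dynamic program can handle all columns outside this body. If
$Q_g$ is narrow in some direction, the remaining columns form a smaller instance.

\paragraph{Frequencies.}
The supposition can fail for arithmetic reasons. Take many items of sizes $\pm m$
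and cost zero, and many of size $1$ and cost one. A target $0<p<m$ has LP value
zero but needs $p$ unit items. The obstruction is the number $\theta=1/m$, whose
product with each size is close to an integer. Append these integers as a second
row. The columns become $\pm(m,1)$ and $(1,0)$, and a change of basis shrinks the
box from $[-m,m]$ to $[-1,1]^2$. Such a row is useful whenever its value is nearly
determined on all affordable sets of flips. We then call $\theta$ flat.

\paragraph{Choosing the budget.}
Lemma~\ref{lem:main} says that these are the only obstructions: if $Q_g$ is wide
and no nontrivial frequency is flat, then the supposition holds. We take the least
power of two $g$ with this property. The success of $g$ controls the optimum, and
the failure of $g/2$ supplies a narrow direction or a flat frequency. In both cases
a potential drops by a power of $N$, so the depth is constant. A packing argument
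shows that the total window size grows by only a polylogarithmic factor from one
depth to the next.

%======================================================================
\section{Finite bounds and a binary kernel}\label{sec:kernel}

An inequality or two-sided row can be written as $A_j\vx-s_j=0$ with a new variable
$s_j$ of cost zero. The range of $s_j$ is the prescribed range of the row,
intersected with the finite range of $A_j\vx$ over $\vell\le\vx\le\vu$. This takes
$O_d(n)$ operations and preserves $d$, $N$, and the vertices of the relaxation. So
it suffices to treat equations. Variables with a zero column are fixed at a
cheapest endpoint.

\begin{theorem}[Proximity; cited from~\cite{EW20}]\label{thm:prox}
If \eqref{eq:main} is feasible and $\vx^*$ is an optimal vertex of its relaxation,
then some optimal integer solution is within $\ell_1$-distance $d(2dN+1)^d$ of
$\vx^*$.
\end{theorem}

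\begin{lemma}[Binary kernel]\label{lem:kernel}
In time $T_{\rm LP}+O_d(n+N^{2d})$ one can detect infeasibility or reduce
\eqref{eq:main} to finding a cheapest set of items whose columns sum to a target
$\vb_0$ with $\|\vb_0\|_\infty\le dN$. The columns are nonzero integer vectors in
$[-N,N]^d$, each shared by $O_d(N^d)$ items. The costs are integers of magnitude at
most $c_{\max}$.
\end{lemma}

\begin{proof}
Reject if the relaxation is infeasible. Otherwise let $\bar\vx=\lfloor\vx^*\rfloor$
and $\vb_0=\vb-A\bar\vx$. A vertex has at most $d$ fractional coordinates, so
$\|\vb_0\|_\infty\le dN$. Represent variable $i$, with column $\va_i$, by
$u_i-\bar x_i$ upward steps $(\va_i,c_i)$ and $\bar x_i-\ell_i$ downward steps
$(-\va_i,-c_i)$. Every set of steps leads from $\bar\vx$ to a point within the
bounds.

By Theorem~\ref{thm:prox}, a feasible instance has an optimum that uses at most
$m=d(2dN+1)^d+d$ steps. Steps with equal columns are interchangeable, so we keep
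only the $m$ cheapest for each column. To find them, bucket the $2n$ runs of
identical steps by column and apply linear-time weighted selection in each bucket.
Only the $O_d(N^{2d})$ retained steps are written out.
\end{proof}

%======================================================================
\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and parameters}

Vectors are bold, and linear functionals are row vectors. For a set $U$ of items we
write $\vv(U)=\sum_{i\in U}\vv_i$, and likewise for scalars. We write $\fr{x}$ for
$x$ minus a nearest integer. Fix a rational $\delta$ with
$0<\delta\le\min\{\eps,1\}/(6d+4)$, and put
\[
 G=\lceil N^\delta\rceil,\qquad K=G^2,\qquad H=G^3,\qquad
 W=\lceil\log_2N\rceil^3,\qquad r_*=d+\lceil4d/\delta\rceil .
\]
From now on $O(\cdot)$ hides constants depending on $d$ and $\eps$, and $\Ot(\cdot)$
also hides powers of $\log N$. Neither hides $L_c=\log_2(c_{\max}+2)$. We assume
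that $N$ is sufficiently large in terms of $d$ and $\eps$. For smaller $N$ the
kernel has $O(1)$ items and is solved by exhaustive search.

\subsection{Classical tools}

\begin{theorem}[Flatness; cited from~\cite{KL88}]\label{thm:flat}
Let $\Lambda$ be a lattice of rank $m\ge1$ and $\cC$ a convex body in its span. If
some translate of $\cC$ within the span misses $\Lambda$, then there is a nonzero
linear functional $\vpsi$, integral on $\Lambda$, with
$\max_{\cC}\vpsi-\min_{\cC}\vpsi\le c_0m^2$. Here $c_0$ is an absolute constant.
\end{theorem}

\begin{theorem}[Linear programming; cited from~\cite{Meg84,Zem84,MT93}]\label{thm:lp}
A linear program with $m$ bounded variables and a fixed number of other constraints
can be solved deterministically in $O(m)$ arithmetic operations. So can one with
$m$ constraints and a fixed number of variables. On $\beta$-bit integer data the
operands have $O(\beta+\log m)$ bits.
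\end{theorem}

We also need two standard facts about lattices.

\begin{lemma}[Counting]\label{lem:count}
If an origin-symmetric convex body $\cC\subseteq\R^m$ contains $m$ linearly
independent integer points, then $|\cC\cap\Z^m|\le(m+1)^m\vol\cC$.
\end{lemma}

\begin{proof}
The parallelepiped spanned by these points lies in $m\cC$ and contains a
fundamental domain of $\Z^m$. The translates of this domain by the points of
$\cC\cap\Z^m$ are disjoint, have volume one, and lie in $(m+1)\cC$.
\end{proof}

\begin{lemma}[Boxing]\label{lem:box}
Let $m$ integer vectors of dimension $O(1)$, with $O(\log N)$-bit entries, generate
a lattice $\Lambda$ of rank $r$. Let $P$ be the convex hull of the origin, the
vectors, and their negatives. In time $\Ot(m+1)$ one can find a basis of $\Lambda$
and integers $q_j\ge1$ such that, in this basis, the box
$B=\prod_{j=1}^r[-q_j,q_j]$ satisfies $P\subseteq B\subseteq O(1)P$. Consequently,
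\begin{equation}\label{eq:boxcount}
 s^r\textstyle\prod_jq_j=O(|\Lambda\cap sP|)\qquad\text{for all }s>0 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $r$ independent vectors among the given ones. While some given vector has a
coordinate of magnitude above $2$ with respect to them, exchange it for the
corresponding chosen vector. Each exchange at least doubles the determinant, so
there are $O(\log N)$ exchanges. Take the Euclidean norm in which the final choice
is orthonormal. Then $P$ lies between the centered balls of radii $1/\sqrt r$ and
$2\sqrt r$.

The LLL algorithm~\cite{LLL82} finds, in time polynomial in the bit length, a basis
$\vbeta_1,\dots,\vbeta_r$ of $\Lambda$ with
$\prod_j\|\vbeta_j\|\le2^{r(r-1)/4}\det\Lambda$. By Cramer's rule and Hadamard's
inequality, $|x_j|\,\|\vbeta_j\|=O(\|\sum_lx_l\vbeta_l\|)$ for all $\vx\in\R^r$. Let
$q_j$ be the largest magnitude of the $j$th coordinate of a given vector in this
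basis. Then $P\subseteq B$ and $q_j\|\vbeta_j\|=O(1)$, so $B\subseteq CP$ for some
$C=O(1)$. Finally, $(s/C)B\subseteq sP$ has at least $\prod_j(sq_j/C)$ lattice
points.
\end{proof}

\subsection{Pools and windows}\label{sec:pools}

We modify the kernel twice before the recursion starts.

\paragraph{Artificial items.}
Call the $n_0$ items of the kernel \emph{genuine}. For each column $\va$ of the
kernel, add $H$ \emph{artificial} items with column $\va$ and $H$ with column
$-\va$, all of cost $2n_0c_{\max}+1$. Any set containing an artificial item costs
more than any set of genuine items.

\paragraph{Generic costs.}
Number all items $1,2,\dots$, let $\Xi$ be a sufficiently large fixed power of $N$,
and replace $c_i$ by $\Xi^{r_*+1}c_i+\sum_{e=0}^{r_*}(i\,\Xi)^e$. The added terms
total less than $\Xi^{r_*+1}$, so strict inequalities between costs of sets are
preserved. The new costs have $O(\log N+L_c)$ bits. They satisfy
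\begin{equation}\label{eq:generic}
 \textstyle\sum_i\lambda_ic_i\ne0
\end{equation}
whenever the integers $\lambda_i$ have magnitude at most $r_*!\,N^{2d}$ and between
$1$ and $r_*+1$ of them are nonzero. Indeed, the sums $\sum_i\lambda_ii^e$ for
$0\le e\le r_*$ have magnitude below $\Xi$, and by the Vandermonde determinant they
are not all zero. If the first nonzero one has index $e$, then the left side of
\eqref{eq:generic} is nonzero modulo $\Xi^{e+1}$.

From here on costs never change, but columns do.

\begin{definition}\label{def:pool}
A \emph{pool} of rank $r\le r_*$ is a set $I$ of items with nonzero columns $\va_i$
generating $\Z^r$, together with a box $B$ as in Lemma~\ref{lem:box}, such that
\begin{enumerate}[label=(\roman*)]
\item $\Psi:=\prod_jq_j$ is at most $N^{2d}$;
\item each column is shared by $O(N^d)$ items;
\item for each column $\va$, both $\va$ and $-\va$ occur on at least $H$ artificial
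items.
\end{enumerate}
Its \emph{mass} is $\mu=H^r\Psi$ and its \emph{potential} is $\Phi=G^r\Psi$. A
\emph{window} is a set $\vt_0+(HB\cap\Z^r)$ with $\vt_0\in\Z^r$. A target is
\emph{genuine} if it is the column sum of a set of genuine items of $I$.
\end{definition}

We now use $A$ for the matrix of the current pool and put $P=\conv\{\pm\va_i\}$. The
matrix has $O(\Psi)$ distinct columns, and its minors have magnitude at most
$r!\,\Psi$.

To \emph{solve} a window is to return, for each of its targets, either nothing or a
subset of $I$ with that sum. For a genuine target, a subset of minimum cost must be
returned. Subsets are represented by their costs and by back-pointers.

%======================================================================
\section{Anchors, levels, and packing}\label{sec:anchors}

In Sections~\ref{sec:anchors}--\ref{sec:child} we fix a pool of rank $r\ge1$ and a
window with center $\vt_0$.

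\subsection{Anchors and flips}

For each of the $O(H^r)$ grid points $\vp=\vt_0+(k_jq_j)_{j\le r}$ with integers
$|k_j|\le H$, solve $\min\{\vc^{\T}\vx:A\vx=\vp,\ \vx\in[0,1]^I\}$. If there is an
optimum $\vx$, then by duality there is a price $\vpi$ with $c_i\ge\vpi\va_i$
whenever $x_i<1$ and $c_i\le\vpi\va_i$ whenever $x_i>0$. Take a vertex of the
polyhedron of such prices. The resulting \emph{anchor} is the vector
$\vy\in\{0,1\}^I$ with $y_i=1$ exactly when $c_i<\vpi\va_i$, together with
\[
 \vt=A\vy,\qquad \vv_i=(1-2y_i)\va_i,\qquad \bar c_i=|c_i-\vpi\va_i| .
\]
At most $r$ items have $\bar c_i=0$. Otherwise their columns would satisfy an
integer relation with at most $r+1$ terms and coefficients bounded by $r!\,\Psi$.
Their costs would satisfy the same relation, contradicting \eqref{eq:generic}. Since
$\vx$ and $\vy$ agree on all other items, $\vt\in\vp+rB$.

Flipping the entries of $\vy$ on a set $F$ gives a solution with sum $\vt+\vv(F)$
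and cost $\vc^{\T}\vy+\vpi\vv(F)+\bar c(F)$. This solution has minimum cost for its
sum exactly when no $F'$ has $\vv(F')=\vv(F)$ and $\bar c(F')<\bar c(F)$. In that
case we call $F$ \emph{optimal}.

Let the \emph{weight} $w_i$ be $\bar c_i$ rounded up to an integer power of two,
with zero left unchanged. Thus $\bar c_i\le w_i\le2\bar c_i$. The only purpose of
this rounding is to keep later linear programs small. For a vector $\vz$ indexed by
items, write $V\vz=\sum_iz_i\vv_i$ and $w(\vz)=\sum_iz_iw_i$. For $Y\subseteq I$
and $g>0$, define
\[
 T_g(Y)=\{V\vz:\vz\in[0,1]^Y,\ w(\vz)\le g\},\qquad
 Q_g=T_g(I)\cap(-T_g(I)),\qquad S_g=Q_g\cap HB .
\]
These are polytopes containing the origin, and the last two are symmetric. Halving
$\vz$ shows that $Q_g\subseteq2Q_{g/2}$ and $S_g\subseteq2S_{g/2}$.

\subsection{Frequencies and safe levels}

The \emph{levels} of an anchor are the powers of two from the least positive weight
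up to the first one that is at least $w(I)$. The latter is the \emph{top} level.

A \emph{frequency} is a row vector $\vth$ with $\theta_j=k_j/(rHq_j)$ for integers
$0\le k_j<rHq_j$. There are $O(\mu)$ frequencies. Every real row vector $\vth^*$,
after a shift by an integer vector, admits a frequency $\vth$ with
\begin{equation}\label{eq:net}
 |(\vth-\vth^*)\vv|\le1/H\qquad\text{for all }\vv\in B .
\end{equation}

\begin{definition}\label{def:safe}
A frequency $\vth$ is \emph{proper} if the slab
$\{(\vv,\xi)\in B\times\R:|\vth\vv-\xi|\le1/G\}$ contains $r+1$ linearly independent
integer points. Put $X_{\vth}=\{i\in I:|\fr{\vth\vv_i}|>2/H\}$. The frequency is
\emph{flat} at level $g$ if every $\vz\in[0,1]^I$ with $w(\vz)\le g$ and
$V\vz\in S_g$ satisfies
\begin{equation}\label{eq:flat}
 \sum_{i\in X_{\vth}}z_i\le HW
 \qquad\text{and}\qquad
 \Bigl|\sum_{i\notin X_{\vth}}z_i\fr{\vth\vv_i}\Bigr|\le W .
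\end{equation}
A level $g$ is \emph{deep} if $KB\subseteq Q_g$. A deep level is \emph{safe} if it
is the top level or if no proper frequency is flat at it.
\end{definition}

Discard the anchors whose top level is not deep. For each remaining anchor, let $g$
be its least safe level, and write $Q=Q_g$ and $S=S_g$. Note that $KB\subseteq S$.
At the lowest level, every $\vz$ within the budget has $\sum_iz_i\le r+1<K$, so that
level is not deep. Hence $g/2$ is also a level, and it is not safe.

\subsection{Packing}

Scan the remaining anchors in order of nonincreasing $g$. \emph{Select} an anchor
unless its target lies in $\vt+S/40$ for some anchor selected earlier.

\begin{lemma}[Packing]\label{lem:pack}
Every genuine target of the window lies in $\vt+S/32$ for some selected anchor.
Moreover, $\sum\vol S=O(\mu)$, where the sum is over the selected anchors.
\end{lemma}

\begin{proof}
\emph{Covering.} Let $\vp$ be a genuine target. By
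Definition~\ref{def:pool}(iii) and convexity, every point of
$\vp+HP\supseteq\vp+(K+r+1)B$ has a fractional solution. So a grid point in $\vp+B$
yields an anchor with target $\vt'\in\vp+(r+1)B$. The budget is vacuous at the top
level, so that level is deep for this anchor. Hence $\vt'\in\vt+S/40$ for some
selected anchor, possibly itself. Since $KB\subseteq S$ and $1/40+(r+1)/K\le1/32$,
the first claim follows.

\emph{Volume.} The bodies $\vt+S/1000$ lie in $\vt_0+2HB$, which has volume
$O(\mu)$. It is enough to show that they are disjoint. Suppose that two of them
share a point $\vp$, and mark the data of the later anchor with primes, so that
$g'\le g$. Let
\[
 f(\vx)=\min\bigl\{\textstyle\sum_i\bar c_iz_i:\ \vz\in[0,1]^I,\ \vt+V\vz=\vx\bigr\},
\]
and define $f'$ in the same way. Both functions are convex and nonnegative, and each
differs from the LP value at $\vx$ by an affine function. Also $f\le g$ on $\vt+Q$
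and $f'\le g$ on $\vt'+Q'$.

Let $\vv\in Q'/2$. Then $\vp\pm\vv\in\vt'+Q'$, and so
\[
 f(\vp+\vv)+f(\vp-\vv)-2f(\vp)=f'(\vp+\vv)+f'(\vp-\vv)-2f'(\vp)\le2g .
\]
As $f(\vp)\le g$, we get $f(\vp\pm\vv)\le4g$. Averaging with $f(2\vt-\vp)\le g$
gives $f(\vt\pm\vv/2)\le5g/2$. The minimizers have weight at most $5g$, and dividing
them by $5$ shows that $\vv/10\in Q$. Thus $Q'\subseteq20Q$ and $S'\subseteq20S$. It
follows that $\vt'-\vt\in21S/1000\subseteq S/40$, so the later anchor would not have
been selected.
\end{proof}

%======================================================================
\section{Safe levels: optimal flips are affordable}\label{sec:safe}

Fix an anchor. This section belongs to the analysis only, and none of its objects is
computed.

\subsection{A greedy reserve}

A set of items is \emph{dissociated} if its subsets $U$ have pairwise distinct sums
$\vv(U)$. A dissociated set of size $m$ satisfies $2^m\le(2m+1)^r\Psi$. So all
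dissociated sets have size at most some $k=O(\log N)$. Put
\[
 h=GW,\qquad \rho=2hk^2=\Ot(G).
\]

\begin{lemma}[Reserve]\label{lem:reserve}
Every set of items can be split into a reserve $E$, with $|E|\le\rho$, and a
remainder $Y$ as follows. There are a vector $\vsig$ and a matrix $D$ whose $s\le k$
columns $\vbeta_1,\dots,\vbeta_s$ are among the $\vv_i$ with $i\in Y$, such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item each $i\in Y$ has $\vv_i=D\vm_i$ for some $\vm_i\in\{-1,0,1\}^s$;
\item for each $\ve\in\Z^s$ with $\|\ve\|_\infty\le h$, some subset of $E$ has sum
$\vsig+D\ve$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding an item $i$ to a maximal dissociated subset creates two disjoint subsets with
equal sums, one of which contains $i$. So $\vv_i$ is a $\{-1,0,1\}$-combination of
the vectors of that dissociated subset.

Remove a maximal dissociated subset of the remaining items $2hk$ times. Let $E$ be
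the union of the removed subsets and $Y$ the rest. Let $D$ list the vectors of a
maximal dissociated subset of $Y$. This gives (a).

Assign $2h$ of the removed subsets to each index $j\le s$. Each of them was maximal
while the item with vector $\vbeta_j$ was present. It therefore has subsets $U^-$
and $U^+$ with $\vv(U^+)=\vv(U^-)+\vbeta_j$. Choosing $U^+$ in $h+e_j$ of the sets
assigned to $j$, and $U^-$ in the others, gives (b), where $\vsig$ is the sum
obtained for $\ve=\vzero$.
\end{proof}

\subsection{The main lemma}

\begin{lemma}[Affordable optima]\label{lem:main}
Let $g$ be a safe level and $F$ an optimal set with $\vv(F)\in Q_g/32$. Then $F$ has
a subset $F'$ with $w(F')\le g$ and $|F\setminus F'|\le K/32$.
\end{lemma}

\begin{proof}
At the top level take $F'=F$. Otherwise, suppose that there is no such $F'$. We find
a proper frequency that is flat at $g$, contradicting safety. Write $Q=Q_g$, and
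recall that $KB\subseteq Q$.

\medskip\noindent\emph{Step 1: peel until the lattice is stable.}
Let $J=\lceil\log_2(r!\,\Psi)\rceil+1$. Then $5\rho J=\Ot(G)$, so $5\rho J\le K/32$.
Start with $Y_0=I$. For $j=0,\dots,J-1$, put $g_j=w(F\cap Y_j)$, apply
Lemma~\ref{lem:reserve} to the items of $Y_j$ of weight at most $g_j/(4\rho)$, and
let $Y_{j+1}$ be the remainder.

A round removes at most $4\rho$ items of $F$ for their weight, and at most $\rho$
for the reserve. Thus $|F\setminus Y_j|\le5\rho j\le K/32$, and our supposition
gives $g_j>g$. By the same count, every $\vz\in[0,1]^I$ with $w(\vz)\le g$ satisfies
\begin{equation}\label{eq:lost}
 \sum_{i\notin Y_j}z_i\le5\rho j\le K/32\qquad(0\le j\le J).
\end{equation}
Hence $Q\subseteq T_g(I)\subseteq T_g(Y_j)+Q/2$. Comparing support functions gives
\begin{equation}\label{eq:room}
 Q/2\subseteq T_g(Y_j)\qquad(0\le j\le J).
\end{equation}
In particular the vectors of $Y_j$ span $\R^r$, so they generate a sublattice of
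$\Z^r$ of index at most $r!\,\Psi<2^J$. The index at least doubles whenever the
lattice shrinks. So for some $j<J$, the sets $Y_j$ and $Y:=Y_{j+1}$ generate the
same lattice.

Fix this $j$ and the objects $E,D,\vsig,\vm_i$ of its round. The common lattice is
$D\Z^s$, and $D$ has rank $r$. Write $M\vz=\sum_{i\in Y}z_i\vm_i$, so that
$DM\vz=V\vz$ for $\vz\in\R^Y$.

\medskip\noindent\emph{Step 2: optimality gives a lattice-free body.}
Put $\vtau=\vv(F\cap Y_j)-\vsig$. Since $\vsig$ is a subset sum of $E\subseteq Y_j$,
we have $\vtau\in D\Z^s$. Also $\vtau-\vv(F)\in(5\rho j+\rho)B\subseteq Q/32$, so
$8\vtau\in Q/2$. By \eqref{eq:room}, $8\vtau=V\vz_0$ for some $\vz_0\in[0,1]^Y$ with
$w(\vz_0)\le g$. Consider
\[
 \cC=\{M\vz+\ve:\ \vz\in[0,1]^Y,\ w(\vz)\le g,\ \ve\in[-h,h]^s\}\cap\ker D ,
\]
a convex body in $\ker D$. We claim that $(M\vz_0+\cC)/8$ contains no integer point.

Suppose that it contains an integer point $\vp$. Then $D\vp=\vtau$, and
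$\vp=M\vx+\ve/8$ with $\vx=(\vz_0+\vz)/8\in[0,1]^Y$ and $w(\vx)\le g/4$. A vertex of
least weight of $\{\vx'\in[0,1]^Y:M\vx'=M\vx\}$ has at most $s$ fractional
coordinates. Rounding it down gives a set $U\subseteq Y$ with $w(U)\le g/4$, for
which the integer vector $\vp-M\vone_U$ has entries of magnitude at most
$h/8+s\le h$. By Lemma~\ref{lem:reserve}(b), some $E'\subseteq E$ has sum
\[
 \vsig+D(\vp-M\vone_U)=\vv(F\cap Y_j)-\vv(U).
\]
So $U\cup E'\subseteq Y_j$ has the same sum as $F\cap Y_j$, whereas
\[
 \bar c(U\cup E')\le\frac g4+\rho\cdot\frac{g_j}{4\rho}<\frac{g_j}2\le\bar c(F\cap Y_j).
\]
Replacing $F\cap Y_j$ by $U\cup E'$ contradicts the optimality of $F$. This proves
the claim.

The affine space $\{\vp:D\vp=\vtau\}$ contains $(M\vz_0+\cC)/8$. Since
$\vtau\in D\Z^s$, its integer points form a translate of the lattice
$\Z^s\cap\ker D$. By the claim, $\ker D\ne\{\vzero\}$. Theorem~\ref{thm:flat} now
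gives a nonzero integral functional on this lattice whose width on $\cC$ is at most
$8c_0k^2\le W/50$. The lattice is a direct summand of $\Z^s$, so the functional is
the restriction of an integer row vector $\vpsi$. This vector is not in the row
space of $D$.

\medskip\noindent\emph{Step 3: a real frequency.}
Call $\vz\in[0,1]^Y$ \emph{closed} if $w(\vz)\le g$ and $V\vz=\vzero$. Let
\[
 \Gamma=\{M\vx+\ve:\ -\vz\le\vx\le\vz\text{ for some closed }\vz,\ \ve\in[-h,h]^s\},
\]
a symmetric convex body in $\R^s$. A point $M\vx+\ve$ of $\Gamma\cap\ker D$ is the
difference of the two points $\frac12\bigl(M(\vz\pm\vx)\pm\ve\bigr)$ of $\cC$. Hence
$|\vpsi|\le W/50$ on $\Gamma\cap\ker D$.

By the Hahn--Banach theorem, some functional agrees with $\vpsi$ on $\ker D$ and
obeys this bound on all of $\Gamma$. It has the form $\vpsi-\vth^*D$. Choosing the
signs of $\vx$ and $\ve$ to maximize it, we obtain, for every closed $\vz$,
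\begin{equation}\label{eq:dual}
 \sum_{i\in Y}z_i\,|\vpsi\vm_i-\vth^*\vv_i|
 +h\sum_{l\le s}|\psi_l-\vth^*\vbeta_l|\le W/50 .
\end{equation}
Adding an integer row vector $\vu$ to $\vth^*$, and $\vu D$ to $\vpsi$, changes none
of this. So we may assume that some frequency $\vth$ satisfies \eqref{eq:net}.

\medskip\noindent\emph{Step 4: $\vth$ is proper and flat.}
The integer points $(\vbeta_l,\psi_l)$ span $\R^{r+1}$, because $D$ has rank $r$ and
$\vpsi$ is outside its row space. By \eqref{eq:dual} and \eqref{eq:net},
$|\vth\vbeta_l-\psi_l|\le1/(50G)+1/H\le1/G$. Thus $\vth$ is proper.

Let $\vz\in[0,1]^I$ satisfy $w(\vz)\le g$ and $V\vz\in S_g$, and let $\vz_Y$ be its
restriction to $Y$. By \eqref{eq:lost}, $V\vz_Y\in2Q$. By \eqref{eq:room}, some
$\vz'\in[0,1]^Y$ has $w(\vz')\le g$ and $V\vz'=-V\vz_Y/4$. Then $\vz_Y/8+\vz'/2$ is
closed. As each $\vpsi\vm_i$ is an integer, \eqref{eq:dual} gives
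$\sum_{i\in Y}z_i|\fr{\vth^*\vv_i}|\le8W/50$. Together with \eqref{eq:lost}, this
yields
\begin{equation}\label{eq:trunc}
 \sum_{i\in I}z_i\min\bigl\{|\fr{\vth^*\vv_i}|,\,1/H\bigr\}
 \le\frac{8W}{50}+\frac K{32H}\le\frac W5 .
\end{equation}
For $i\in X_{\vth}$ we have $|\fr{\vth^*\vv_i}|>1/H$. Hence
$\sum_{i\in X_{\vth}}z_i\le HW/5$, which gives the first part of \eqref{eq:flat}. It
also shows that $\sum_{i\notin X_{\vth}}z_i\vv_i\in(H+HW/5)B$.

For $i\notin X_{\vth}$ we have $|\fr{\vth^*\vv_i}|\le3/H$ and
$\fr{\vth\vv_i}=\fr{\vth^*\vv_i}+(\vth-\vth^*)\vv_i$. So \eqref{eq:trunc} and
\eqref{eq:net} give
\[
 \Bigl|\sum_{i\notin X_{\vth}}z_i\fr{\vth\vv_i}\Bigr|
 \le\frac{3W}5+\Bigl(1+\frac W5\Bigr)\le W .
\]
Thus $\vth$ is flat at $g$, which is the desired contradiction.
\end{proof}

%======================================================================
\section{The child of an anchor}\label{sec:child}

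Fix a selected anchor, with least safe level $g$ and bodies $Q$ and $S$. If $g/2$ is
deep, then some proper frequency $\vth$ is flat at $g/2$, and we choose one. If
$g/2$ is not deep, we put $\vth=\vzero$, which is trivially flat at every level.
Define
\[
 R=\{i\in I\setminus X_{\vth}:H\va_i\in Q\},\qquad
 S^+=\{(\vv,\xi)\in S\times\R:|\vth\vv-\xi|\le2\}.
\]
For $i\in R$, let $\va_i^+\in\Z^{r+1}$ be $\va_i$ followed by the integer nearest to
$\vth\va_i$, and let $\vv_i^+=(1-2y_i)\va_i^+$.

The \emph{child} is the set $R$ with the columns $\va_i^+$, boxed by
Lemma~\ref{lem:box}. We mark its lattice, hull, box, mass, and potential with
primes, and view the first three as subsets of $\R^{r+1}$. By construction,
\begin{equation}\label{eq:fit}
 HP'\subseteq S^+ .
\end{equation}
Membership in $R$ depends only on $\pm\va_i$, and the map $\va_i\mapsto\va_i^+$ is
odd and injective. So the child inherits properties (ii) and (iii) of
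Definition~\ref{def:pool}. The bounds on its rank and on $\Psi$ are checked in
Section~\ref{sec:proof}.

\begin{lemma}[Few flips outside the child]\label{lem:flips}
Every optimal set $F$ with $\vv(F)\in S/32$ satisfies $|F\setminus R|\le3HW$ and
$\vv^+(F\cap R)\in4WS^+$.
\end{lemma}

\begin{proof}
Take $F'$ from Lemma~\ref{lem:main}. Subsets of $F\setminus F'$ have sums in
$(K/32)B\subseteq S/32$. Hence $\vv(F')\in S$, and some $\vz\in[0,1]^I$ has
$w(\vz)\le g$ and $V\vz=-\vv(F')$. For $U\subseteq F'$, the vectors $\vone_U/2$ and
$(\vz+\vone_{F'\setminus U})/2$ show that $\vv(U)/2\in Q$. Therefore all subsets of
$F$ have sums in $3Q$.

A basis of maximum determinant in $Q$ gives, after scaling, coordinates in which
$[-1,1]^r\subseteq Q\subseteq[-r,r]^r$. If $H\vv_i\notin Q$, then some coordinate of
$\vv_i$ has magnitude above $1/H$. For a fixed coordinate and sign, $F$ contains at
most $3rH$ such items, since their sum lies in $3Q$. So at most $6r^2H$ items of $F$
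have $H\va_i\notin Q$.

The vector $\vone_{F'}/2$ has weight at most $g/2$ and sum in
$S/2\subseteq S_{g/2}$. Flatness at $g/2$ gives
\[
 |F'\cap X_{\vth}|\le2HW,\qquad
 \Bigl|\sum_{i\in F'\setminus X_{\vth}}\fr{\vth\vv_i}\Bigr|\le2W .
\]
Thus $|F\setminus R|\le2HW+K/32+6r^2H\le3HW$. It follows that
$\vv(F\cap R)\in3Q\cap(H+3HW)B\subseteq4WS$.

The sets $F\cap R$ and $F'\setminus X_{\vth}$ differ in $O(H)$ items, each with
$|\fr{\vth\vv_i}|\le2/H$. So the point $(\vv,\xi)=\vv^+(F\cap R)$ satisfies
$|\vth\vv-\xi|=|\sum_{i\in F\cap R}\fr{\vth\vv_i}|\le2W+O(1)\le8W$, as required.
\end{proof}

Put $\vt^+=\sum_{i\in R}y_i\va_i^+$. Partition the lattice $\Lambda'$ into windows
of the child, arranged in a grid. Call such a window \emph{needed} if it meets
$\vt^++4WS^+$.

\begin{lemma}[Mass and potential of the child]\label{lem:child}
The number of needed windows, multiplied by $\mu'$, is $\Ot(\vol S)$. Moreover,
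$\Phi'=O(\Phi/G)$.
\end{lemma}

\begin{proof}
\emph{Mass.} By \eqref{eq:fit}, $HB'\subseteq O(1)S^+$. So the needed windows lie in
$\vt^++5WS^+$. They are disjoint, and each has at least $\mu'$ points. Since
$B\subseteq S$, the integer points of $S^+$ span $\R^{r+1}$. By
Lemma~\ref{lem:count}, $5WS^+$ has $O(W^{r+1}\vol S)$ integer points.

\emph{Potential.} By \eqref{eq:boxcount} and \eqref{eq:fit}, $\Phi'$ is at most a
constant times the number of integer points in
\[
 (G/H)S^+=\{(\vv,\xi):\ \vv\in GB\cap(Q/K),\ |\vth\vv-\xi|\le2/K\}.
\]
Suppose first that $g/2$ is deep, so that $\vth$ is proper. The displayed set lies
in the body $\{(\vv,\xi):\vv\in GB,\ |\vth\vv-\xi|\le1/G\}$. This body has volume
$O(\Phi/G)$ and contains $r+1$ independent integer points, so Lemma~\ref{lem:count}
gives the bound.

Now suppose that $g/2$ is not deep. Then $\vth=\vzero$, and the integer points have
$\xi=0$. The box $KB$ lies in the convex hull of the points $\pm rKq_j\ve_j$, where
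$\ve_j$ is the $j$th unit vector. So for some $j$ we have $rKq_j\ve_j\notin Q_{g/2}$,
and hence $2rq_j\ve_j\notin Q/K$. By symmetry and convexity, every chord of $Q/K$
parallel to $\ve_j$ is shorter than $4rq_j$. The number of integer points is
therefore at most $(4rq_j+1)\prod_{l\ne j}(2Gq_l+1)=O(\Phi/G)$.
\end{proof}

%======================================================================
\section{The recursion and its running time}\label{sec:recursion}

\subsection{One call}

A pool of rank zero is empty and is solved at once. Otherwise a call proceeds as
follows.
\begin{enumerate}
\item Compute the anchors. Find the least safe level of each by testing all levels
and frequencies. Select anchors as in Section~\ref{sec:anchors}.
\item For each selected anchor, form the child and solve its needed windows
recursively.
\item For each selected anchor, create a table indexed by $\vv\in\Z^r\cap4HWB$. The
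entry at $\vv$ holds the cheapest solution found so far with sum $\vt+\vv$.
Initialize the table with the child's solutions for the targets in $\vt^++4WS^+$,
each extended by $\vy$ outside $R$.
\item Group the items outside $R$ by $\vv_i$, and keep in each group the $3HW$ items
of least $\bar c_i$ (all of them, if there are fewer). Process the kept items one at
a time by the usual knapsack update, which either flips the item or leaves it
unchanged.
\item For each target of the window, return the cheapest solution in any table.
\end{enumerate}

\subsection{Correctness and local work}

\begin{lemma}[Correctness]\label{lem:correct}
If the recursive calls solve their windows, then so does the call.
\end{lemma}

\begin{proof}
Every table entry is a subset of $I$ with the stated sum. Let $\vp$ be a genuine
target and $\vx$ a cheapest solution for it. Then $\vx$ uses no artificial item.
Choose a selected anchor with $\vp\in\vt+S/32$ by Lemma~\ref{lem:pack}, and let $F$
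be the set on which $\vx$ and $\vy$ differ. This set is optimal, so
Lemma~\ref{lem:flips} applies.

The restriction of $\vx$ to $R$ has lifted sum $\vt^++\vv^+(F\cap R)$. This is a
genuine target of the child, and it lies in $\vt^++4WS^+$. So the initial entry at
$\vv(F\cap R)$ costs no more than $\vy$ flipped on $F\cap R$.

At most $3HW$ flips remain. Replacing them by the cheapest items of their groups
preserves their sum and does not increase their cost. When these flips are applied
in any order, all intermediate indices lie in $\vv(F)+3HWB\subseteq4HWB$. Hence the
final entry at $\vv(F)$ costs no more than $\vx$.
\end{proof}

\begin{lemma}[Local work]\label{lem:work}
Suppose that $\vt_0$ has $O(\log N)$-bit entries. Apart from its recursive calls, a
call takes time $\Ot(H\mu^2+N^d\mu)\cdot L_c^2$.
\end{lemma}

\begin{proof}
A price is determined by $r$ of the equations $\vpi\va_i=c_i$. So prices, reduced
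costs, and weights have $O(\log N+L_c)$ bits. It follows that all numbers fit in
$O(1)$ words and that an anchor has $\Ot(L_c)$ levels.

The pool has $O(N^d\Psi)$ items, and there are $O(H^r)$ anchors. By
Theorem~\ref{thm:lp}, computing all anchors, with their weights and sorted groups,
takes time $\Ot(N^d\mu L_c)$.

Membership in $Q_g$ is decided by two linear programs. Flatness is decided by
maximizing three linear functions over the pairs $\vz,\vz'\in[0,1]^I$ with
\[
 w(\vz)\le g,\qquad w(\vz')\le g,\qquad V\vz=-V\vz'\in HB .
\]
In all these programs, items with equal $(\vv_i,w_i)$ merge into one bounded
variable. This leaves $\Ot(\Psi L_c)$ variables and $O(1)$ other constraints, so one
test takes time $\Ot(\Psi L_c)$.

An anchor needs $\Ot(\mu L_c)$ tests. At each level it tests the $2^r$ corners of
$KB$ and the $O(\mu)$ frequencies. Selection takes $O(H^r)$ further tests, finding
$R$ takes $O(\Psi)$, and listing the integer points of $4WS^+$ by a scan of $4HWB$
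takes $\Ot(\mu)$. Since $H^r\Psi=\mu$, the tests of all anchors take time
$\Ot(\mu^2L_c^2)$.

Properness is decided by a scan of $B\cap\Z^r$, in total time $O(\mu\Psi)$. Boxing a
child takes time $\Ot(\Psi)$. Finally, each of the $O(H^r)$ tables has $\Ot(\mu)$
entries and receives $\Ot(H\Psi)$ items, for a total of $\Ot(H\mu^2)$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the kernel of Lemma~\ref{lem:kernel} and modify it as in
Section~\ref{sec:pools}. Reject if $\vb_0$ is outside the lattice generated by the
columns. Otherwise box the columns and solve the window centered at $\vb_0$. By
\eqref{eq:boxcount}, this root call has mass $\mu_0=O((HN)^d)$ and potential
$O((GN)^d)\le N^{2d}$.

\emph{Depth.} We claim that a call at depth $\ell$ receives a pool with
\[
 r\le d+\ell,\qquad \Phi\le N^{2d-\ell\delta/2}.
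\]
This holds at the root. If it holds for a parent, then both inequalities hold for
the child by Lemma~\ref{lem:child}, since $O(1/G)\le N^{-\delta/2}$. As
$1\le\Psi\le\Phi$, the second inequality gives $\Psi\le N^{2d}$ and
$\ell\le4d/\delta$. The first then gives $r\le r_*$, so the child is indeed a pool.
Thus the depth is $O(1)$. Passing to a child increases the bit length of the window
center by $O(\log N)$, so Lemma~\ref{lem:work} applies to every call.

\emph{Output.} By Lemma~\ref{lem:correct} and induction, the root window is solved.
If a set of genuine items is returned for $\vb_0$, then $\vb_0$ is genuine and the
set is optimal for the kernel. We recover it from the back-pointers and apply its
steps to $\bar\vx$. In every other case $\vb_0$ is not genuine, and \eqref{eq:main}
is infeasible.

\emph{Time.} By Lemmas~\ref{lem:pack} and~\ref{lem:child}, the calls made directly
by a call of mass $\mu$ have total mass $\Ot(\mu)$. The depth is constant, so all
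calls together have mass $\Ot(\mu_0)$. By Lemma~\ref{lem:work}, they take time
\[
 \Ot(H\mu_0^2+N^d\mu_0)\cdot L_c^2
 =\Ot\bigl(N^{2d+(6d+3)\delta}\bigr)\cdot L_c^2
 =O\bigl(N^{2d+\eps}L_c^2\bigr).
\]
Adding the cost of Lemma~\ref{lem:kernel} proves the theorem.
\end{proof}

\begin{remark}[The logarithmic factor]
The proof uses only that $g$ is a safe level and $g/2$ is an unsafe one. Bisection
between the lowest and the top level finds such a pair after testing
$\Ot(\log(L_c+1))$ levels. With this change, the factor $L_c^2$ in
Theorem~\ref{thm:main} becomes $L_c\log(L_c+1)$.
\end{remark}

%======================================================================
\end{document}
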